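\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbX}{\mathbb X}
\newcommand{\rl}{{\normalfont[\texttt{OPRL}]}}
\newcommand{\uc}{{\normalfont[\texttt{OPUC}]}}
\newcommand{\fre}{\mathfrak e}
\newcommand{\frb}{\mathfrak b}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calV}{\mathcal V}
\newcommand{\se}{\mathsf e}
\newcommand{\sr}{\mathsf r}
\newcommand{\sn}{\mathsf n}
\newcommand{\veps}{\varepsilon}
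\newcommand{\wh}{\widehat}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title[Finite range perturbations of block operators]{Finite Range Perturbations of Reflectionless\\ Block Jacobi and CMV Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the spectral measures of finite range perturbations of reflectionless Jacobi and CMV operators with $N\times N$ matrix coefficients. The block size is arbitrary, the spectrum is any compact set of positive length, and the measure gives the exact range of the perturbation. Kozhan's theorem is the scalar finite gap case.

In the same generality we find all configurations of eigenvalues and resonances that a perturbation of a given range can produce.
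\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge1$ and write $\dagger$ for the adjoint. A block Jacobi operator is a bounded self-adjoint operator on $\ell_2(\bbZ_+;\bbC^N)$ with matrix
$$
\begin{pmatrix}B_1&A_1&\\ A_1^\dagger&B_2&\ddots\\ &\ddots&\ddots\end{pmatrix},\qquad B_n=B_n^\dagger,\quad \det A_n\ne0 .
$$
Its spectral measure $\mu$ is the compression of its spectral resolution to the first block. This is a positive matrix measure on $\bbR$ whose total mass is the identity.

A block CMV operator is built from $N\times N$ matrices $\alpha_0,\alpha_1,\ldots$ of norm less than $1$. Put $\rho^L=(1-\alpha^\dagger\alpha)^{1/2}$, $\rho^R=(1-\alpha\alpha^\dagger)^{1/2}$ and $\Theta(\alpha)=\sm{\alpha^\dagger&\rho^L\\ \rho^R&-\alpha}$. The operator is the unitary $\mathcal{LM}$, where
$$
\mathcal L=\Theta(\alpha_0)\oplus\Theta(\alpha_2)\oplus\cdots,\qquad \mathcal M=1\oplus\Theta(\alpha_1)\oplus\Theta(\alpha_3)\oplus\cdots,
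$$
and its spectral measure lives on the unit circle. Coefficients indexed by $\bbZ$ give two-sided operators of either kind.

Let $\fre$ be a compact subset of the line or circle, and $\frb\subset\fre$ a Borel set of positive length. Let $\calT(\frb,\fre)$ consist of the two-sided operators that have spectrum in $\fre$ and are reflectionless on $\frb$. We study the half-line operators whose coefficients eventually agree with those of an element of $\calT(\frb,\fre)$.

If $N=1$ and $\frb=\fre$ is a finite gap set, then $\calT(\frb,\fre)$ is the isospectral torus, and Kozhan \cite[Thm 4.2]{K} characterized the spectral measures. The density is $\sqrt{|R|}/|d|$, where $R$ vanishes at the band edges and $d$ is a polynomial. The point masses sit at certain zeros of $d$ and have prescribed weights. The degree of $d$ gives the range of the perturbation. His proof counts zeros and poles of scalar functions on a compact Riemann surface.

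Our main result, Theorem~\ref{thmS}, is a characterization for all $N$, $\frb$ and $\fre$, again with the exact range. It allows singular spectrum inside $\fre$. The polynomial $d$ is replaced by a matrix function $K$, the sum of a polynomial and a Herglotz function, whose boundary values on $\frb$ are a multiple of the inverse of the density $w$ of $\mu$. Two special cases with $\frb=\fre$ are simple to describe.
\begin{itemize}
\item On a homogeneous set, the condition on the density is that \emph{$w^{-1}$ is integrable on $\fre$ and its Hilbert transform agrees on $\fre$ with a polynomial} (Corollary~\ref{corH}).
\item On a finite gap set, $d$ becomes a Hermitian matrix polynomial $D$. A point mass at $E$ corresponds to a subspace of $\ker D(E)$ on which $-D'(E)/\sqrt{R(E)}$ is positive definite (Corollary~\ref{corF}).
\end{itemize}
Theorem~\ref{thmR} then solves the existence part of the inverse resonance problem for all $N$, $\frb$ and $\fre$.

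Elements of $\calT(\frb,\fre)$ have spectral multiplicity $2N$ on $\frb$. They include the periodic block Jacobi operators of uniform multiplicity $2N$ \cite{CGR}. We do not treat backgrounds whose absolutely continuous multiplicity is everywhere smaller than $2N$.

Section~\ref{sP} sets up a notation in which the line and the circle can be handled together. Where they differ we use the labels \rl{} and \uc{} of \cite{K}. Section~\ref{sM} classifies the $m$-functions, Section~\ref{sS} the measures, and Section~\ref{sR} the eigenvalues and resonances.

\subsection{History}
For scalar perturbations of the free Jacobi operator see Geronimo--Case \cite{GC} and Damanik--Simon \cite{DS}, where prescribed weights appear as ``canonical weights''. Periodic backgrounds and several intervals were studied by Geronimo--Van Assche \cite{GvA}, Peherstorfer \cite{P}, Iantchenko--Korotyaev \cite{IK} and Kozhan \cite{K2}; the last paper also covers exponential decay. The closest work to ours is \cite{K}, from which we take the plan of stripping coefficients until a degree is minimal.

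For matrix coefficients the case without gaps is known. See Geronimo \cite{G}, Kozhan \cite{K3,K2} and Geronimo--Iliev \cite{GI} for an interval, and \cite{DPS} for the full circle. We know of no earlier characterization with $N\ge2$ and a gap. Reflectionless block operators are studied in \cite{CGR,Z}, and Gesztesy--Sakhnovich \cite{GS} built finite band matrix Schr\"odinger operators from Hermitian matrix polynomials.

For $N=1$ the unperturbed Jacobi classes were described by Sodin--Yuditskii \cite{SY} on homogeneous sets. For general sets see Poltoratski--Remling \cite[Sect.~2]{PR}. There one splits the measure of the negative reciprocal of a diagonal Green function between the two half-lines. Theorem~\ref{thmS} carries this idea over to a function that is no longer Herglotz, with the help of Krein--Langer theory \cite{KL,DL}. Section~\ref{sR} uses two further classical tools: the sign characteristic of a Hermitian matrix function \cite{GLR}, and elementary transformations of vector bundles.

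\section{Preliminaries}\label{sP}

\subsection{The line and the circle}
\hspace*{\fill}

\rl{} Let $\bbX=\bbR$, $c(z)=1/z$, $\gamma=0$, $\tau(y)=y$. Let $\calP$ be the matrix polynomials in $z$, of any size.

\uc{} Let $\bbX=\bbR/2\pi\bbZ$, identified with the circle by $t\mapsto e^{it}$. The variable $z$ is taken modulo $2\pi$, and $\zeta=e^{iz}$. Let $c(z)=\frac12\cot\frac z2$, $\gamma=\frac14$, $\tau(y)=\tanh y$. Let $\calP$ be the matrix Laurent polynomials in $\zeta$. ``Rational'' means rational in $\zeta$, and ``infinity'' means the two points $\zeta=0,\infty$.

In both cases $c$ is odd, and for real $t$
\begin{align}
c(a)c(b)&=\gamma+c(a+b)\big(c(a)+c(b)\big),\label{add}\\
\imag c(t-z)&=\tau(\imag z)\big(|c(t-z)|^2+\gamma\big).\label{imc}
\end{align}
We write $F^*(z)=F(\bar z)^\dagger$, and $F_1\equiv F_2$ if $F_1-F_2\in\calP$. A Herglotz function is holomorphic with $\imag F\ge0$ on $\bbC_+$, and is extended to $\bbC_-$ by $F=F^*$. The transform of a finite, compactly supported matrix measure on $\bbX$ is
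$$
\wh\nu(z)=\int c(t-z)\,d\nu(t).
$$

The letter $\calJ$ denotes an operator of either kind, and $m=\wh\mu$ is its $m$-function. In the \uc{} case $-2im$ is the Carath\'eodory function. The density $w=d\mu/dx$ satisfies $\imag m(x+i0)=\pi w(x)$ a.e. By the matrix Favard and Verblunsky theorems \cite{DPS}, a compactly supported positive measure of mass $1$ is a spectral measure provided no nonzero vector polynomial vanishes in its $L^2$ space. This holds whenever the density is invertible on a set of positive length.

\subsection{Herglotz functions modulo polynomials}

\begin{definition}
$\calK(\fre)$ is the set of functions
\begin{equation}\label{K}
K=Q+\wh\sigma,
\end{equation}
where $Q=Q^*\in\calP$ and $\sigma$ is a finite positive matrix measure on $\fre$. $\calK$ is the union of these sets over all compact $\fre\subset\bbX$. The order $\ord K$ is the least integer $s\ge0$ such that
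\begin{center}
\rl{} $K=O(z^{s-1})$ as $z\to\infty$;\qquad \uc{} $K=O(\zeta^{-s})$ as $\zeta\to0$.
\end{center}
\end{definition}
By Stieltjes inversion $K$ determines $\sigma$ and $Q$. An element of $\calK$ that is bounded at infinity is Herglotz. A Herglotz function that is meromorphic at infinity lies in $\calK$.

\begin{lemma}\label{lemK}
\hspace*{\fill}
\begin{itemize}
\item[(a)] $P\wh\nu\equiv\wh{P\nu}$ and $\wh\nu P\equiv\wh{\nu P}$ for $P\in\calP$. So if $K\in\calK(\fre)$ has measure $\sigma$, then $P^*KP\in\calK(\fre)$. If $q\in\calP$ is scalar and nonnegative on $\bbX$, then $qK\in\calK(\fre)$ has measure $q\sigma$.
\item[(b)] Let $F=F^*$ be holomorphic off $\fre$ and meromorphic at infinity. Suppose that near each point of $\bbX$ we can write $F=U^*KU$ with $U$ holomorphic and $K\in\calK$. Then $F\in\calK(\fre)$.
\item[(c)] Let $F_k\in\calK(\fre)$ converge locally uniformly off $\fre$ to a function $F$ meromorphic at infinity. Then $F\in\calK(\fre)$.
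\end{itemize}
\end{lemma}
\begin{proof}
(a) holds because $(P(z)-P(t))c(t-z)\in\calP$ as a function of $z$. For the same reason, in (b) $F$ differs locally from the transform of a restriction of $U^\dagger\sigma U$ by a holomorphic function. By Stieltjes inversion these local measures are restrictions of one positive measure on $\fre$. Subtracting its transform from $F$ leaves an entire function, which lies in $\calP$.

In (c), the total mass of the measure $\sigma_k$ of $F_k$ is given by the integral of $F_k$ over a fixed cycle around $\fre$. It is therefore bounded, and $\sigma_k\to\sigma\ge0$ weakly along a subsequence. The entire functions $F_k-\wh\sigma_k$ converge on the cycle, hence inside it. So $F-\wh\sigma$ is entire.
\end{proof}

A function $F=F^*$, meromorphic in $\bbC_+$, has \emph{finite index} if the kernel $(F(z)-F(z')^\dagger)/\Delta(z,z')$ has finitely many negative squares on $\bbC_+$. Here $\Delta=z-\bar z'$ in the \rl{} case and $\Delta=i(1-\zeta\bar\zeta')$ in the \uc{} case. A Cayley transform carries one notion to the other. Every $K\in\calK$ has finite index, since the kernel of $Q$ has finite rank. If $\det K\not\equiv0$, then so does $-K^{-1}$, whose kernel is congruent to that of $K$.

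We use the following form of the Krein--Langer representation (\cite{KL}; for matrices, \cite{DL}). A function of finite index equals $rF_0+R_0$, where $F_0$ is Herglotz, $r$ is scalar, rational and nonnegative on $\bbX$, and $R_0=R_0^*$ is rational. Clearing denominators and applying Lemma~\ref{lemK}(a) gives:

\begin{lemma}\label{lemKL}
If $F$ has finite index and is meromorphic at infinity, then $qF\in\calK$ for some nonzero scalar $q\in\calP$ that is nonnegative on $\bbX$.
\end{lemma}

Let $K\in\calK(\fre)$ with $\det K\not\equiv0$. Choose such a $q$ for $-K^{-1}$, and let $\nu$ be the measure of $-qK^{-1}$. The \emph{dual measure} of $K$ is
$$
\sigma^\vee=q^{-1}\nu_c,
$$
where the subscript $c$ means that all atoms are removed. It does not depend on $q$, as one sees by comparing two choices with their product. It is carried by $\fre$, because $K^{-1}$ is meromorphic off $\fre$. Its density is $-\pi^{-1}\imag K(x+i0)^{-1}$, and its mass may be infinite.

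\subsection{Weyl matrices}
For meromorphic $N\times N$ functions $m$ and $K$ put
$$
G[m,K]=\begin{pmatrix}K&Km+\frac12\\ mK+\frac12&m+mKm\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
When $\det K\not\equiv0$ we also put $m^-=-K^{-1}-m$. The graph of $m$ is the range of $\sm{1\\ m}$.

\begin{lemma}\label{lemG}
Let $G=G[m,K]$.
\begin{itemize}
\item[(a)] If $h=h^*$ and $U=\sm{1&h\\0&1}$, then $G[m+h,K]=U^*GU$.
\item[(b)] $\Pi:=\frac12-G\Omega=\sm{1\\ m}(1+Km,\,-K)$ is an idempotent onto the graph of $m$, and every such idempotent has this form. If $m^-$ is defined, $\ker\Pi$ is the graph of $-m^-$.
\item[(c)] If $T\Omega T^*=\Omega$ and $T$ maps the graph of $m$ onto that of $m'$, then $TGT^*=G[m',K']$ for some $K'$, with idempotent $T\Pi T^{-1}$.
\item[(d)] For $\xi=\sm{-m\\1}$ we have $G\xi=\frac12\sm{1\\ m}$ and
$$
\xi(z')^\dagger\big(G(z)-G(z')^\dagger\big)\xi(z)=m(z)-m(z')^\dagger.
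$$
The last identity also holds with $\sm{m^-\\1}$ and $m^-$ in place of $\xi$ and $m$.
\item[(e)] At a point where $m$ and $K$ have finite boundary values, $\real G=0$ if and only if $2K\imag m=i$. If $m^-$ is finite there, this is equivalent to $m^-=-m^\dagger$.
\end{itemize}
\end{lemma}
\begin{proof}
(a), (b) and (d) are checked by multiplication; in (d), $G\sm{m^-\\1}=\frac12\sm{-1\\ m^-}$. (c) follows from (b) and $T^*\Omega=\Omega T^{-1}$. In (e), the first row of $G+G^\dagger$ vanishes exactly when $K^\dagger=-K$ and $K(m-m^\dagger)=-1$. The second equation is $2K\imag m=i$, and it implies the first. The remaining entry is then
$m+m^\dagger+(m-m^\dagger)Km+m^\dagger K(m-m^\dagger)=0$.
\end{proof}

\subsection{Coefficient stripping}
Let $m_n$ be the $m$-function of the operator with coefficients $B_{n+1},A_{n+1},\ldots$, respectively $\alpha_n,\alpha_{n+1},\ldots$. Thus $m_0=m$.

\rl{} By the Schur complement formula, $m_{n-1}^{-1}=B_n-z-A_nm_nA_n^\dagger$. Put
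$$
T_n=\begin{pmatrix}0&A_n^\dagger\\-A_n^{-1}&A_n^{-1}(B_n-z)\end{pmatrix}.
$$

\uc{} By the matrix Geronimus theorem \cite{DPS}, $m_n=\frac i2(1+\zeta f_n)(1-\zeta f_n)^{-1}$, where $f_n(\zeta)$ is the Schur function with parameters $\alpha_n,\alpha_{n+1},\ldots$. That is,
\begin{equation}\label{schur}
f_n=\alpha_n+\zeta\rho_n^Rf_{n+1}(1+\zeta\alpha_n^\dagger f_{n+1})^{-1}\rho_n^L .
\end{equation}
The graph of $m_n$ is the range of $C\sm{1\\ \zeta f_n}$, where $C=\sm{1&-1\\ i/2&i/2}$. Note that $\Omega=iC\diag(1,-1)C^\dagger$. Put
$$
T_{n+1}=C\begin{pmatrix}\rho_n^L&0\\0&\rho_n^R\end{pmatrix}^{-1}\begin{pmatrix}1&-\alpha_n^\dagger\\-\alpha_n&1\end{pmatrix}\begin{pmatrix}1&0\\0&\zeta^{-1}\end{pmatrix}C^{-1}.
$$

In both cases $T_n^{\pm1}\in\calP$, $T_n\Omega T_n^*=\Omega$, and $T_n$ maps the graph of $m_{n-1}$ onto the graph of $m_n$.

\subsection{Reflectionless operators and their perturbations}
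A two-sided operator $\calJ^\circ$ also has left Weyl functions $m_n^-$.

\rl{} Let $\ell_n$ be the $(n,n)$ block of the resolvent of the restriction of $\calJ^\circ$ to the sites $\le n$. Define $m_n^-$ by
\begin{equation}\label{left}
A_nm_n^-A_n^\dagger=-\ell_n^{-1}=z-B_n+A_{n-1}^\dagger\ell_{n-1}A_{n-1}.
\end{equation}

\uc{} Let $g_n$ be the Schur function with parameters $-\alpha_{n-1}^\dagger,-\alpha_{n-2}^\dagger,\ldots$, and $m_n^-=\frac i2(1+g_n)(1-g_n)^{-1}$. The graph of $-m_n^-$ is the range of $C\sm{g_n\\1}$.

Put $K_n^\circ=-(m_n+m_n^-)^{-1}$ and $G_n^\circ=G[m_n,K_n^\circ]$. The recursions show that $T_n$ maps the graph of $-m_{n-1}^-$ onto that of $-m_n^-$. Hence $G_n^\circ=T_nG_{n-1}^\circ T_n^*$.

As usual, $\calJ^\circ$ is \emph{reflectionless} on $\frb$ if $m_n^-(x+i0)=-m_n(x+i0)^\dagger$ for a.e.\ $x\in\frb$. By Lemma~\ref{lemG}(e) this says that $\real G_n^\circ=0$ a.e.\ on $\frb$, so it does not depend on $n$.

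\begin{lemma}\label{lemSpec}
$G_n^\circ\in\calK$, and the support of its measure is the spectrum of $\calJ^\circ$. Also $\ord K_n^\circ=0$, and in the \rl{} case $K_n^\circ=-A_n^\dagger A_n/z+O(z^{-2})$.
\end{lemma}
\begin{proof}
\rl{} Let $F$ be the compression of $(\calJ^\circ-z)^{-1}$ to the sites $n,n+1$, which form a cyclic subspace. Schur complements give
$$
G_n^\circ=\diag(-A_n^\dagger,1)\,F\,\diag(-A_n,1)+\tfrac12\sm{0&1\\1&0},
$$
and all claims follow.

\uc{} We use the standard quantum walk form of the operator. Define a unitary $\calV$ on sequences $(x_k,y_k)\in\bbC^N\oplus\bbC^N$ by $\sm{y_k'\\ x_{k+1}'}=\Theta(\alpha_k)^\dagger\sm{x_k\\ y_{k+1}}$. Grouping $(x_{\rm even},y_{\rm odd})$ and $(y_{\rm even},x_{\rm odd})$ turns $\calV$ into $\sm{0&\mathcal M^\dagger\\ \mathcal L^\dagger&0}$. So $\lambda$ is in the spectrum of $\calV^\dagger$ exactly when $\lambda^2$ is in that of $\calJ^\circ$. Each site is cyclic for $\calV$, as $\rho_k^{L},\rho_k^R$ are invertible.

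Let $\lambda=e^{iz/2}$, $z\in\bbC_+$. Given $x_n$, the equations $\psi=\lambda\calV\psi$ for $(y_k,x_{k+1})_{k\ge n}$ have a unique $\ell_2$ solution. The map $x_n\mapsto y_n/\lambda$ is analytic in $\lambda$, and contractive by unitarity. Eliminating $x_{n+1}$ shows that these maps obey \eqref{schur}, so $y_n=\lambda f_n(\zeta)x_n$. Likewise the equations to the left of $n$ give $x_n=\lambda g_n(\zeta)y_n$. Thus the compression of $\frac12(1+\lambda\calV)(1-\lambda\calV)^{-1}$ to site $n$ is
$F=\sm{1&-\lambda g_n\\-\lambda f_n&1}^{-1}-\frac12$.
The idempotent of $G_n^\circ$ is $C\sm{1\\ \zeta f_n}(1-\zeta g_nf_n)^{-1}(1,\,-g_n)C^{-1}$. Comparing, we get $G_n^\circ=U(iF)U^*$ with $U=C\diag(1,\lambda)$. Since $U$ is entire in $z$ and invertible, $G_n^\circ$ is Herglotz and its measure has the stated support.
\end{proof}

\begin{definition}
A half-line operator $\calJ$ has range at most $s$ if, for some $\calJ^\circ\in\calT(\frb,\fre)$, the sequences
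\begin{center}
\rl{} $B_1,A_1,B_2,A_2,\ldots$;\qquad \uc{} $\alpha_0,\alpha_1,\alpha_2,\ldots$
\end{center}
of $\calJ$ and $\calJ^\circ$ agree except possibly in the first $s$ places. The least such $s\ge0$ is the range of $\calJ$.
\end{definition}
In the scalar finite gap case, the operators of range $s$ form the class $\calT^{[s]}$ of \cite{K}.

\section{Classification of $m$-functions}\label{sM}

Given $\calJ$, Lemma~\ref{lemG}(c) shows that one function $K_n$ determines all $K_j$, $j\ge0$, through
\begin{equation}\label{chain}
G_j=G[m_j,K_j],\qquad G_j=T_jG_{j-1}T_j^*.
\end{equation}
The properties ``$G_j\in\calK(\fre)$'' and ``$\real G_j=0$ a.e.\ on $\frb$'' do not depend on $j$. The order does.

\begin{lemma}\label{lemOrd}
Assume \eqref{chain} with $G_j\in\calK$.

\rl{} For $s\ge2$, $\ord K_{j-1}\le s$ if and only if $\ord K_j\le s-2$. Also, $\ord K_{j-1}\le1$ if and only if $K_j=-A_j^\dagger A_j/z+O(z^{-2})$.

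\uc{} For $s\ge1$, $\ord K_{j-1}\le s$ if and only if $\ord K_j\le s-1$.
\end{lemma}
\begin{proof}
\rl{} Use $m_{j-1}=-1/z+O(z^{-2})$ in the corner entry of \eqref{chain}, which is
$$
K_j=A_j^\dagger(m_{j-1}+m_{j-1}K_{j-1}m_{j-1})A_j .
$$

\uc{} Let $\Pi_j$ be the idempotent of $G_j$, and $f=f_{j-1}$. For some function $Y$,
$$
C^{-1}\Pi_{j-1}C=\sm{1\\ \zeta f}(1+\zeta Yf,\,-Y),\qquad K_{j-1}=i(1-\zeta f)-i(1-\zeta f)Y(1-\zeta f).
$$
So $\ord K_{j-1}\le s$ if and only if $Y=O(\zeta^{-s})$. The matrix $\Pi_j$ is conjugate, by a constant matrix, to $\sm{1\\ f}(1+\zeta Yf,\,-\zeta Y)$. Hence $Y=O(\zeta^{-s})$ if and only if $\Pi_j=O(\zeta^{1-s})$. As $m_j$ is bounded near $\zeta=0$, this means $\ord K_j\le s-1$.
\end{proof}

\begin{theorem}\label{thmM}
\rl{}, \uc{} Let $s\ge0$. Then $\calJ$ has range at most $s$ if and only if there is $K\in\calK(\fre)$ with $\ord K\le s$ such that
\begin{itemize}
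\item[$(M_a)$] $2K(x+i0)\imag m(x+i0)=i$ for a.e.\ $x\in\frb$;
\item[$(M_b)$] $G[m,K]\in\calK(\fre)$.
\end{itemize}
The function $K$ is unique, and the range of $\calJ$ equals $\ord K$.
\end{theorem}
\begin{proof}
Functions in $\calK$ are of bounded type in $\bbC_+$, so $(M_a)$ determines $K$. The last claim therefore follows from the equivalence. Let $n=\lceil s/2\rceil$ in the \rl{} case and $n=s$ in the \uc{} case.

Suppose $\calJ$ has range at most $s$, with background $\calJ^\circ$. The two operators have the same $m_n$. In the \rl{} case with $s$ odd they also have the same $A_n$. Set $K_n=K_n^\circ$ and define $K=K_0$ by \eqref{chain}, using the coefficients of $\calJ$. By Lemma~\ref{lemSpec}, $G_n\in\calK(\fre)$, and $\real G_n=0$ a.e.\ on $\frb$. The same holds for $G_0$, which gives $(M_b)$ and, by Lemma~\ref{lemG}(e), $(M_a)$. Lemmas~\ref{lemSpec} and~\ref{lemOrd} give $\ord K\le s$.

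Conversely, start \eqref{chain} from $K_0=K$. Then $G_n\in\calK(\fre)$ and $2K_n\imag m_n=i$ a.e.\ on $\frb$. In particular $\det K_n\not\equiv0$. By Lemma~\ref{lemOrd}, $\ord K_n=0$, so $G_n$ is bounded at infinity and hence Herglotz. By Lemma~\ref{lemG}(d) and (e), $m^-:=-K_n^{-1}-m_n$ is Herglotz, and
\begin{equation}\label{refl}
m^-=-m_n^\dagger,\qquad \imag m^->0\qquad\text{a.e. on }\frb.
\end{equation}
We construct a two-sided $\calJ^\circ$ with Weyl functions $m_n$ and $m^-$ at site $n$. On the right we keep the coefficients of $\calJ$ that define $m_n$.

\rl{} We have $K_n=\wh\sigma_n$, and $\sigma_n(\bbR)>0$ because $\det K_n\not\equiv0$. Choose $A_n^\circ$ with $A_n^{\circ\dagger}A_n^\circ=\sigma_n(\bbR)$. For odd $s$, Lemma~\ref{lemOrd} lets us take $A_n^\circ=A_n$. The Herglotz function $A_n^\circ m^-A_n^{\circ\dagger}$ is meromorphic at infinity and equals $z+O(1)$ there. So it is $z-B_n^\circ+\wh\nu$, with $B_n^\circ$ Hermitian and $\nu\ge0$ compactly supported. By \eqref{refl}, $\nu$ has invertible density on $\frb$. Take $A_{n-1}^\circ=\nu(\bbR)^{1/2}$, and place on the sites $\le n-1$ an operator with spectral measure $\nu(\bbR)^{-1/2}\nu\,\nu(\bbR)^{-1/2}$. Then \eqref{left} holds with $m_n^-=m^-$.

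\uc{} Write $m^-=\frac i2(1+g)(1-g)^{-1}$ with $g$ a Schur function. By \eqref{refl}, $\|g\|<1$ a.e.\ on $\frb$. This property implies $\|g(0)\|<1$ and passes to the next Schur iterate. So $g$ has infinitely many strictly contractive Schur parameters. Take them as $-\alpha_{n-1}^{\circ\dagger},-\alpha_{n-2}^{\circ\dagger},\ldots$.

In both cases $\calJ^\circ$ agrees with $\calJ$ after the first $s$ places, and $G_n^\circ=G_n$. Lemma~\ref{lemSpec} and \eqref{refl} give $\calJ^\circ\in\calT(\frb,\fre)$.
\end{proof}

\section{Spectral theorem}\label{sS}

To express $(M_b)$ through $\mu$, we need substitutes for $\ker K(E)$ and $K'(E)$ that make sense on $\fre$.

\begin{definition}
Let $K$ be as in \eqref{K} and $E\in\bbX$. Let $V_E$ be the space of $v\in\ker\sigma(\{E\})$ for which some vector function $\varphi\in L^2(\sigma)$ satisfies
$$
\varphi(t)=c(t-E)v\ \text{ for }t\ne E,\qquad Q(E)v+\int d\sigma\,\varphi=0 .
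$$
For $v\in V_E$ put
$$
\Gamma_E(v)=v^\dagger\big(Q'(E)+\gamma\sigma(\bbX)\big)v+\|\varphi\|^2_{L^2(\sigma)} .
$$
If $\ran W\subset V_E$, let $\Gamma_E[W]$ be the Hermitian matrix of the form $a\mapsto\Gamma_E(Wa)$.
\end{definition}
The second equation fixes $\sigma(\{E\})\varphi(E)$, so $\varphi$ is unique in $L^2(\sigma)$ and linear in $v$. Since $\partial_zc(t-z)=c(t-z)^2+\gamma$,
\begin{equation}\label{off}
V_E=\ker K(E),\qquad \Gamma_E(v)=v^\dagger K'(E)v\qquad\text{for }E\notin\fre.
\end{equation}

\begin{theorem}\label{thmS}
\rl{}, \uc{} Let $N\ge1$ and $s\ge0$. Let $\fre\subset\bbX$ be compact and $\frb\subset\fre$ a Borel set of positive length. An operator $\calJ$ with spectral measure $\mu$ has range at most $s$ if and only if there is $K\in\calK(\fre)$ with $\ord K\le s$ such that
\begin{itemize}
\item[$(S_a)$] the density $w$ of $\mu$ satisfies $2\pi K(x+i0)w(x)=i$ for a.e.\ $x\in\frb$;
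\item[$(S_b)$] $\mu_c\le\sigma^\vee$, the dual measure of $K$;
\item[$(S_c)$] every atom $W=\mu(\{E\})$ satisfies $\ran W\subset V_E$ and $\Gamma_E[W]\le W$, with equality if $E\notin\fre$.
\end{itemize}
The function $K$ is determined by $(S_a)$, and the range of $\calJ$ equals $\ord K$.
\end{theorem}
\begin{remarks}
1. The conditions are unchanged under $\mu\mapsto a\mu a$, $K\mapsto a^{-1}Ka^{-1}$ with a constant matrix $a>0$. Any finite positive measure that satisfies them can thus be normalized, and then comes from an operator.

2. If $\frb=\fre$, then $(S_a)$ implies that $\sigma^\vee$ has density $2w$ on $\fre$. On $\fre$, condition $(S_b)$ then concerns only the singular continuous part.
\end{remarks}

We first compute the effect of a single atom.

\begin{lemma}\label{lemAtom}
Let $W=W^\dagger$ with $\ran W\subset V_E$. Let $\varphi$ be the matrix function whose columns correspond to those of $W$. Then, modulo $\calP$, the function $G[Wc(E-z),K]$ is the transform of
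$$
(1,-\varphi)^\dagger\,\sigma\,(1,-\varphi)+\diag\big(0,\,W-\Gamma_E[W]\big)\delta_E .
$$
\end{lemma}
\begin{proof}
Write $c_E=c(z-E)$. We apply \eqref{add} to $c(t-z)c_E$ for $t\ne E$. The point $t=E$ does no harm, because $\sigma(\{E\})W=0$ and $c(t-z)+c_E$ vanishes there. This gives
$$
\wh\sigma Wc_E=\gamma\sigma(\bbX)W+\int\big(c(t-z)+c_E\big)\,d\sigma\,\varphi .
$$
Hence $KWc_E=P+\wh{\sigma\varphi}$, where $P=(Q-Q(E))Wc_E+\gamma\sigma(\bbX)W\in\calP$. In the same way,
$$
Wc_E\,\wh{\sigma\varphi}\equiv\wh{\varphi^\dagger\sigma\varphi}+c_E\int\varphi^\dagger d\sigma\,\varphi .
$$
Also $Wc_EP\equiv c_EWP(E)$ and $P(E)=(Q'(E)+\gamma\sigma(\bbX))W$. So for $m=-Wc_E$ we get $Km\equiv-\wh{\sigma\varphi}$ and $mKm\equiv\wh{\varphi^\dagger\sigma\varphi}+c_E\Gamma_E[W]$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmS}]
$(S_a)$ is the same as $(M_a)$, and it implies $\det K\not\equiv0$. By Theorem~\ref{thmM} it remains to show that $(M_b)$ is equivalent to $(S_b)$ and $(S_c)$. Put $G=G[m,K]$ and $H=-K^{-1}$. Let $(S_c')$ be $(S_c)$ without the equality clause. Steps 1--3 show that $G\in\calK$ if and only if $(S_b)$ and $(S_c')$ hold. Step 4 deals with the support.

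\smallskip
\emph{Step 1: $G\in\calK$ implies $(S_b)$.} By Lemma~\ref{lemG}(d), $m^-=H-m$ has finite index. By Lemma~\ref{lemKL}, $qm^-\in\calK$ for some $q$. Then $qH=qm+qm^-$ lies in $\calK$, and its measure is at least $q\mu$.

\smallskip
\emph{Step 2: $G\in\calK$ implies $(S_c')$.} Write $G=\mathbf Q+\wh\Sigma$. The upper left corners of $\mathbf Q$ and $\Sigma$ are $Q$ and $\sigma$. Fix $a\in\bbC^N$ and put $v=Wa$, $z=E+i\veps$, and
$$
\eta_\veps=i\veps\sm{-m(z)a\\ a},\qquad \psi_\veps(t)=c(t-z)\eta_\veps .
$$
Then $\eta_\veps\to\sm{v\\0}$ as $\veps\downarrow0$. Lemma~\ref{lemG}(d) gives $\eta_\veps^\dagger\imag G(z)\eta_\veps=\veps^2a^\dagger\imag m(z)a$. Dividing by $\tau(\veps)$ and using \eqref{imc}, we obtain
\begin{equation}\label{norm}
\lim_{\veps\downarrow0}\|\psi_\veps\|^2_{L^2(\Sigma)}=a^\dagger Wa-v^\dagger\big(Q'(E)+\gamma\sigma(\bbX)\big)v .
\end{equation}
In particular $|c(-i\veps)|^2\eta_\veps^\dagger\Sigma(\{E\})\eta_\veps$ stays bounded, so $\sigma(\{E\})v=0$.

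Let $\psi$ be a weak limit point of $\psi_\veps$. Off $E$ it equals $c(t-E)\sm{v\\0}$. The upper half of $G(z)\eta_\veps$ is $i\veps a/2$, so in the limit $Q(E)v+(1,0)\int d\Sigma\,\psi=0$. Let $\sm{\varphi\\0}$ be the orthogonal projection of $\psi$ onto the closed subspace $L^2(\sigma)\oplus0$ of $L^2(\Sigma)$. This projection commutes with multiplication by indicator functions, so $\varphi=c(t-E)v$ off $E$. The subspace contains the constants $\sm{b\\0}$, so $\int d\sigma\,\varphi=(1,0)\int d\Sigma\,\psi$. Thus $v\in V_E$. Finally $\|\varphi\|\le\|\psi\|$ and \eqref{norm} give $\Gamma_E(v)\le a^\dagger Wa$.

\smallskip
\emph{Step 3: $(S_b)$ and $(S_c')$ imply $G\in\calK$.} Let $\mu_0$ be the sum of finitely many atoms of $\mu$. Near any $E\in\bbX$ we have $\wh\mu_0=\mu_0(\{E\})c(E-z)+h$ with $h=h^*$ holomorphic. Lemmas~\ref{lemG}(a), \ref{lemAtom} and~\ref{lemK}(b) therefore give $G[\wh\mu_0,K]\in\calK$.

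Choose $q$ as in Lemma~\ref{lemKL} with $qH\in\calK$, and let $\nu$ be the measure of $qH$. After multiplying $q$ by a nonnegative factor we may assume that it vanishes at the atoms of $\mu_0$, so that $q\wh\mu_0\in\calP$. Let $\mu_1$ be the restriction of $\mu_c$ to a compact set on which $q>0$. By $(S_b)$, $q\mu_1\le\nu$.

Let $\nu'$ and $\mu_1'$ be the densities with respect to $\tr\nu$. Put $p=(\nu')^+\mu_1'$, where $+$ denotes the Moore--Penrose inverse. For matrices $0\le X\le Y$ one has $YY^+X=X$ and $XY^+X\le X$. Hence
\begin{equation}\label{p}
\nu p=\mu_1,\qquad q\,p^\dagger\nu p\le\mu_1 .
\end{equation}
So the columns of $p$ lie in $L^2(\nu)$, and we can choose $p_k\in\calP$ with $p_k\to p$ there. Define
$$
u_k=\wh{\nu p_k}+\wh\mu_0,\qquad \nu_k=q\,p_k^\dagger\nu p_k,\qquad
\Phi_k=(1,u_k)^*K(1,u_k)+\diag(0,\wh\nu_k+\wh\mu_0).
$$
With $F_k=qp_k$, Lemma~\ref{lemK}(a) gives $\wh\nu_k\equiv F_k^*HF_k$ and $u_k=HF_k+r_k$, where $r_k=\wh\mu_0+P_k$ and $P_k\in\calP$. Since $KH=-1$,
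$$
Ku_k=Kr_k-F_k,\qquad u_k^*Ku_k=r_k^*Kr_k-F_k^*HF_k-F_k^*r_k-r_k^*F_k .
$$
The last two terms lie in $\calP$, because $q\wh\mu_0\in\calP$. Therefore
$$
\Phi_k\equiv(1,r_k)^*K(1,r_k)+\diag(0,\wh\mu_0)\equiv\sm{1&P_k\\0&1}^*G[\wh\mu_0,K]\sm{1&P_k\\0&1}.
$$
As $\Phi_k=\Phi_k^*$, it follows that $\Phi_k\in\calK$. All measures involved are carried by one compact set. By Lemma~\ref{lemK}(c), $\Phi=\lim\Phi_k\in\calK$.

By \eqref{p}, $u_k\to\wh\mu_0+\wh\mu_1$. So $G[\wh\mu_0+\wh\mu_1,K]-\Phi$ is a Hermitian constant plus the transform of the positive measure $\diag(0,\mu_1-qp^\dagger\nu p)$. Hence $G[\wh\mu_0+\wh\mu_1,K]\in\calK$. Since $\mu_c$ does not charge the finitely many zeros of $q$, measures of the form $\mu_0+\mu_1$ approximate $\mu$ in total variation. Lemma~\ref{lemK}(c) now gives $G\in\calK$.

\smallskip
\emph{Step 4.} Assume $(S_b)$ and $(S_c')$. Then $\mu_c$ is carried by $\fre$. By \eqref{off}, the atoms off $\fre$ are zeros of $\det K$, hence isolated. Near $E\in\bbX\setminus\fre$ we thus have $m=Wc(E-z)+h$ with $h$ holomorphic. By Lemmas~\ref{lemG}(a) and~\ref{lemAtom}, $G$ is holomorphic at $E$ if and only if $\Gamma_E[W]=W$. So $G\in\calK(\fre)$ exactly when the equality clause holds.
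\end{proof}

\subsection{Homogeneous sets}
The set $\fre$ is homogeneous if $|\fre\cap(x-a,x+a)|\ge\delta a$ for some $\delta>0$, all $x\in\fre$ and all $0<a<1$. This implies
\begin{equation}\label{div}
\int_\fre|c(t-E)|\,dt=\infty\qquad\text{for every }E\in\fre.
\end{equation}

\begin{corollary}\label{corH}
\rl{}, \uc{} Let $\frb=\fre$ be homogeneous. Then $\calJ$ has range at most $s$ if and only if
$$
d\mu=w(x)1_\fre(x)\,dx+\sum_jW_j\delta_{E_j},\qquad E_j\notin\fre,
$$
where
\begin{itemize}
\item[(a)] $w^{-1}\in L^1(\fre)$, and for some $Q=Q^*\in\calP$ with $\ord Q\le s$,
$$
\frac1{2\pi^2}\,\mathrm{p.v.}\!\int_\fre c(t-x)w(t)^{-1}dt=-Q(x)\qquad\text{for a.e. }x\in\fre;
$$
\item[(b)] $K(E_j)W_j=0$ and $W_jK'(E_j)W_j=W_j$, where $K$ is \eqref{K} with $d\sigma=(2\pi^2w)^{-1}1_\fre\,dx$.
\end{itemize}
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{thmS}, Remark 2 after it, and \eqref{off}. For necessity we must show that $\sigma$ and $\mu$ have no singular part on $\fre$.

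By \cite[Thm 1.1]{PSZ}, a finite positive measure on $\bbR$ whose Hilbert transform is bounded on a homogeneous set has no singular part on that set. The same follows on the circle. Indeed, cut the circle in a gap, or work on subarcs if $\fre=\bbX$; the difference $c(t-x)-1/(t-x)$ is then bounded.

By $(S_a)$, both $K$ and $-qK^{-1}$ have zero real part a.e.\ on $\fre$. Applying the quoted result to the traces of their measures, we see that $\sigma$ and $\sigma^\vee$ are absolutely continuous. By $(S_b)$, so is $\mu_c$. Finally, let $E\in\fre$ and $v\in V_E$. Then $|c(t-E)|^2v^\dagger w^{-1}v$ is integrable on $\fre$, and so is $v^\dagger wv$. Since $|v|^4\le(v^\dagger wv)(v^\dagger w^{-1}v)$, the Cauchy--Schwarz inequality and \eqref{div} force $v=0$. So $\mu$ has no atoms on $\fre$.
\end{proof}

\subsection{Finite gap sets}
Let $\fre$ be a finite union of nondegenerate closed intervals or arcs, with $l$ bounded gaps and endpoints $x_j$.

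\rl{} Let $R(z)=\prod(z-x_j)$. Let $\mathcal D_s$ be the set of matrix polynomials $D=D^*$ of degree at most $l+s$.

\uc{} Let $R(z)=\pm\prod\sin\frac{z-x_j}2$, with the sign that makes $R\le0$ on $\fre$. Let $\mathcal D_s$ be the set of functions $D=D^*$ of the form $\sum_{j=0}^{l+2s}D_je^{i(j-s-l/2)z}$.

Fix a branch of $\sqrt R$ in $\bbC_+$ and extend it by $(\sqrt R)^*=\sqrt R$. Inside the bands, $\sqrt{R}(x+i0)=i\sg(x)\sqrt{|R(x)|}$, where $\sg=\pm1$ alternates from band to band. In the \uc{} case each of $D$, $\sqrt R$ and $\sg$ is multiplied by $(-1)^l$ under $z\mapsto z+2\pi$, so the expressions below are periodic.

\begin{corollary}\label{corF}
\rl{}, \uc{} Let $\frb=\fre$ be a finite gap set. Then $\calJ$ has range at most $s$ if and only if
$$
d\mu=\sg(x)\sqrt{|R(x)|}\,D(x)^{-1}1_\fre(x)\,dx+\sum_jW_j\delta_{E_j},
$$
where
\begin{itemize}
\item[(a)] $D\in\mathcal D_s$, and $\sg(x)D(x)>0$ inside the bands;
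\item[(b)] $E_j\notin\fre$, and for each $j$ there is a matrix $Y_j$ with $N$ rows such that $D(E_j)Y_j=0$, $\Lambda_j:=-Y_j^\dagger D'(E_j)Y_j/\sqrt{R}(E_j)>0$, and $W_j=2\pi Y_j\Lambda_j^{-1}Y_j^\dagger$.
\end{itemize}
\end{corollary}
\begin{proof}
The link with Corollary~\ref{corH} is $K=-D/(2\pi\sqrt R)$. It turns condition (b) there into condition (b) here, the columns of $Y_j$ being a basis of $\ran W_j$.

Let $D$ satisfy (a). Then $K$ satisfies $(S_a)$ and has at most inverse square root singularities. Subtracting the transform of $(2\pi^2w)^{-1}1_\fre\,dx$ removes its jump and leaves an element of $\calP$. So $K\in\calK(\fre)$, and $\ord K\le s$.

Conversely, let $\calJ$ have range at most $s$. By \eqref{chain} and polarization, the entries of $K$ are combinations, with coefficients in $\calP$, of functions $h=a^\dagger G_n^\circ a$. Each nonzero $h$ is Herglotz, has argument $\pi/2$ a.e.\ on $\fre$, and is real and increasing in the gaps. By the Poisson representation of $\arg h$, it extends analytically across the interior of each band from either side, with $h(x-i0)=-h(x+i0)$, and $|h|\asymp|z-x_j|^{\pm1/2}$ near the edges. So $D=-2\pi\sqrt RK$ is entire, and $\ord K\le s$ gives $D\in\mathcal D_s$. The formula for $w$ is $(S_a)$. Since $w$ is positive and integrable, $\sg\cdot D>0$ inside the bands.
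\end{proof}

\begin{remark}
Just to the right of a band, $\sqrt R$ has the sign that $\sg$ has on the band. Just to the left it has the opposite sign. For $N=1$, condition (b) therefore says that $E_j$ is a simple zero of $D$ in an odd position counted from a band, and that $W_j=2\pi\sqrt{|R(E_j)|}/|D'(E_j)|$. This is \cite[Thm 4.2]{K}. For $N\ge2$ the subspace $\ran Y_j$ can vary continuously when $\dim\ker D(E_j)\ge2$.
\end{remark}

\section{Inverse resonance problem}\label{sR}

We return to general $\frb$ and $\fre$. Let $\calJ$ have finite range, with function $K$. By $(M_a)$, $m^\sharp=m+K^{-1}$ satisfies $m^\sharp(x+i0)=m(x-i0)$ a.e.\ on $\frb$. In the finite gap case it is the continuation of $m$ to the second sheet. For finite $z\notin\fre$, let $\se(z)$ and $\sr(z)$ be the pole multiplicities (local McMillan degrees) of $m$ and $m^\sharp$ at $z$. These are the multiplicities of $z$ as an \emph{eigenvalue} and as a \emph{resonance}. We have $\se(z)=\operatorname{rank}\mu(\{z\})$ and
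\begin{equation}\label{er}
\se(z)+\sr(z)=\text{the order of the zero of $\det K$ at }z .
\end{equation}
Indeed, $\Pi$ is holomorphic off $\fre$, so its range and kernel have local holomorphic frames $\sm{X_+\\ Y_+}$ and $\sm{X_-\\ Y_-}$. The fractions $m=Y_+X_+^{-1}$ and $m^\sharp=Y_-X_-^{-1}$ are coprime, so $\se$ and $\sr$ are the orders of $\det X_+$ and $\det X_-$. The two frames together have the nonzero determinant $\det X_+\det X_-/\det K$.

For $x\in\bbX\setminus\fre$ with $\det K(x)\ne0$, let $\sn(x)$ be the number of positive eigenvalues of $K(x)$. We describe all possible triples $(\se,\sr,\sn)$, and hence all possible pairs $(\se,\sr)$.

\begin{theorem}\label{thmR}
Let $\se,\sr$ be nonnegative integer-valued functions on the complement of $\fre$, and suppose that the support $S$ of $\se+\sr$ has no accumulation point there. Let $\sn:\bbX\setminus(\fre\cup S)\to\{0,\ldots,N\}$ be locally constant. These are the data of an operator of range at most $s$ if and only if the following hold.
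\begin{itemize}
\item[$(O_1)$] $\se=0$ off $\bbX$, and $\sr(\bar z)=\sr(z)$.
\item[$(O_2)$] At each $x\in\bbX\setminus\fre$, with $\iota(x)=\sn(x+)-\sn(x-)-\se(x)$,
$$
\sn(x-)\le N-\se(x),\qquad \sn(x+)\ge\se(x),\qquad \sr(x)-|\iota(x)|\in\{0,2,4,\ldots\},
$$
and $\sr(x)=0$ if $\se(x)=N$.
\item[$(O_3)$] The number $\kappa=\sum_{z\in\bbC_+}\sr(z)+\frac12\sum_{x\in\bbX\setminus\fre}(\sr(x)-\iota(x))$ is finite, and
\begin{center}
\rl{} $2\kappa+\sn_+-\sn_-+\theta\le N(s-1)$;\qquad \uc{} $\kappa\le Ns$.
\end{center}
Here $\sn_\pm=\sn(\pm\infty)$, and $\theta=|\sn_+-\sn_-|$ for odd $s$, $\theta=|\sn_++\sn_--N|$ for even $s$.
\end{itemize}
If $N=1$ and $\frb=\fre$ is homogeneous, the operator is unique. If $N\ge2$, the same data belong to operators of arbitrarily large range.
\end{theorem}
\begin{remarks}
1. The jump of $\sn$ at $x$ is $\se+\sr-(\sr-\iota)$. So if $\kappa<\infty$, each component of $\bbX\setminus\fre$ contains finitely many points of $S$, and $\sn_\pm$ exist.

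2. In Corollary~\ref{corF}, integrability of $w$ lets the eigenvalues of $D$ vanish at most simply at an edge $x$. Hence $\det D$ vanishes to order $\sn(x+)$ at the right end of a band, and to order $N-\sn(x-)$ at the left end. Thus $\sn$ records the edge resonances. For $N=1$, $(O_2)$ is then the odd interlacing condition of \cite[Thm 5.1]{K}.
\end{remarks}

We will realize the data by a diagonal function, whose entries may grow too fast. The next lemma evens out the growth.

\begin{lemma}\label{lemBal}
Let $K_0=\diag(k_1,\ldots,k_N)\in\calK(\fre)$ with all $k_j\not\equiv0$. Suppose there are integers $d_j$ with $\sum d_j=0$ such that
\begin{center}
\rl{} $k_j=O(z^{s-1-2d_j})$ as $z\to\infty$;\quad \uc{} $k_j=O(\zeta^{d_j-s})$ as $\zeta\to0$.
\end{center}
Then there is a rational $U$, holomorphic and invertible on $\bbX$, such that $K=U^*K_0U\in\calK(\fre)$ and $\ord K\le s$. Moreover $\det K$ and $\det K_0$ have the same finite zeros off $\fre$, with multiplicities.
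\end{lemma}
\begin{proof}
We work on the Riemann sphere of $z$, respectively $\zeta$. Let $\calE$ be the vector bundle whose sections are the vector functions $v$ that are holomorphic except for a pole of $v_j$ of order at most $d_j$ at the point $\infty$. It has degree $0$ and the following property.
\begin{itemize}
\item[(P)] Let $u,v$ be sections near two points off $\fre$ that are mirror images in $\bbX$. Then $u^*K_0v$ is holomorphic if the points are finite. At infinity it has at most the growth allowed for order $s$.
\end{itemize}
By the Birkhoff--Grothendieck theorem \cite{Gr}, a bundle of degree $0$ on the sphere is a sum of line bundles $\mathcal O(n_j)$ with $\sum n_j=0$. It is trivial exactly when $h(\calE)=\sum\max(n_j,0)$ vanishes. This number is the dimension of the space of global sections that vanish, as sections, at $\infty$.

Suppose $h(\calE)>0$, so that some $n_j$ is positive and some is negative. Pick a finite nonreal point $p$ with $\det K_0(p)\ne0$, such that $p$ and $\bar p$ have not been used before. Pick a global section $v_0$ vanishing at $\infty$ with $v_0(\bar p)\ne0$. Choose $a\in\bbC^N$ with $a^\dagger K_0(\bar p)v_0(\bar p)\ne0$, outside the fibre at $p$ of the sum of the summands with $n_j\ge0$. This excludes only two proper subspaces.

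Define $\calE'$ by allowing sections to have a simple pole at $p$ with residue in $\bbC a$, and requiring $a^\dagger K_0(\bar p)v(\bar p)=0$. Then $\calE'$ has degree $0$. It satisfies (P), since the requirement at $\bar p$ cancels the pole of $u^*$ there, and symmetrically at $p$.

Let $v$ be a global section of $\calE'$ vanishing at $\infty$. As a section of $\calE$ it has one zero and at most one pole, so its components in the summands with $n_j<0$ vanish. By the choice of $a$, it then has no pole at $p$. Thus $v$ is counted by $h(\calE)$, while $v_0$ is not a section of $\calE'$. So $h(\calE')<h(\calE)$.

After finitely many steps the bundle is trivial. Let the columns of $U$ be a global frame. At finite points other than the chosen $p,\bar p$, the function $U$ is holomorphic and invertible. Its determinant has a simple pole at each $p$ and a simple zero at each $\bar p$, so $\det U^*\det U$ has no finite zeros or poles. Property (P) and Lemma~\ref{lemK}(b) finish the proof.
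\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmR}]
\emph{Necessity.} $(O_1)$ follows from $K=K^*$. Near $x\in\bbX\setminus\fre$, Rellich's theorem gives analytic eigenvalues $\lambda_j$ and orthonormal eigenvectors of $K$. The form $K'(x)$ on $\ker K(x)$ is diagonal with entries $\lambda_j'(x)$. By $(S_c)$ it is positive definite on $\ran\mu(\{x\})$. So we can set aside $\se(x)$ branches that have a simple zero with positive slope. By \eqref{er}, the other $N-\se(x)$ branches vanish to total order $\sr(x)$. Among them $\sn(x-)$ are positive to the left of $x$, and $\sn(x+)-\se(x)$ to the right. This gives $(O_2)$.

For $(O_3)$ we count the zeros of $\det(K+i\eta)$ in $\bbC_+$ for small $\eta>0$. Suppose $\lambda_j$ vanishes at $x$ to order $o_j$, and the indicator of $\{\lambda_j>0\}$ jumps there by $\epsilon_j\in\{0,\pm1\}$. Then $\lambda_j=-i\eta$ has $(o_j-\epsilon_j)/2$ solutions in $\bbC_+$ near $x$. The sum over $j$ is $(\sr(x)-\iota(x))/2$. Near $z\in\bbC_+$ there are $\sr(z)$ zeros. So any finite partial sum of $\kappa$ is a lower bound for the count once $\eta$ is small.

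By \eqref{K}, $\imag(K+i\eta)>0$ on any bounded part of the line $\imag z=\veps$ if $\veps>0$ is small enough. There, $\arg\det(K+i\eta)$ is continuously given by the sum of the arguments in $(0,\pi)$ of the eigenvalues.

\uc{} The argument has no increment along this closed curve. The number of zeros above it is thus at most the order of the pole at $\zeta=0$, which is at most $Ns$.

\rl{} Let $\det K\sim\mathrm{const}\cdot z^o$ at infinity, and take $L$ large. Apply the argument principle to $\{|z|<L,\ \imag z>\veps\}$, and let $\veps\to0$, then $\eta\to0$. The segment contributes $\pi(\sn_--\sn_+)$ and the arc contributes $\pi o$. Hence $2\kappa\le o+\sn_--\sn_+$. The Hermitian function $z^{1-s}K$ is holomorphic at infinity, and its determinant vanishes there to order $N(s-1)-o$. Its number of positive eigenvalues changes by $\theta$ across infinity. So $\theta\le N(s-1)-o$, which gives $(O_3)$.

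\smallskip
\emph{Sufficiency.} We assign to each $j\in\{1,\ldots,N\}$ a locally constant sign on $\bbX\setminus(\fre\cup S)$, so that $\sn$ of the signs are plus, and an order of vanishing at each $x\in S\cap\bbX$. Go through each component of $\bbX\setminus\fre$ from left to right, starting with any admissible signs. At $x$, give simple zeros to $\se(x)$ indices with sign minus, and change their signs. Among the other indices, give simple zeros to $|\iota(x)|$ and change their signs, so that $\sn(x+)$ signs become plus. Add the remaining even order $\sr(x)-|\iota(x)|$ to one of these other indices. All this is possible by $(O_2)$.

By the exponential representation, there is a scalar Herglotz function $h_j$ whose boundary argument is $\pi/2$ on $\fre$, $0$ where the $j$th sign is plus, and $\pi$ where it is minus. It is meromorphic off $\fre$ and at infinity. Its only finite zeros and poles off $\fre$ are simple zeros where the sign changes to plus and simple poles where it changes to minus. Choose a scalar $q_j\in\calP$, nonnegative on $\bbX$ and positive on $\fre$, so that $k_j=q_jh_j$ has exactly the assigned real zeros off $\fre$. All the nonreal zeros prescribed by $\sr$ are given to $k_1$. Then $k_j\in\calK(\fre)$, and $q_j$ has $2\kappa_j$ zeros, where $\sum\kappa_j=\kappa$.

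Let $\mu_j$ have density $1/(2\pi|k_j|)$ on $\fre$. Give it the atom $1/k_j'(x)$ at each $x$ where $j$ was one of the first $\se(x)$ indices chosen. Then $q_j\mu_j$ is dominated by the measure of the Herglotz function $-1/h_j$. Also $q_j$ is bounded below on the support of $\mu_j$, since the atoms accumulate only on $\fre$. So $\mu_j$ is finite.

We check the hypothesis of Lemma~\ref{lemBal}. In the \uc{} case $k_j=O(\zeta^{-\kappa_j})$, and $\kappa\le Ns$ lets us choose $d_j\le s-\kappa_j$ with sum $0$. In the \rl{} case $k_j\sim\mathrm{const}\cdot z^{t_j}$, where $t_j=2\kappa_j+\epsilon_j^+-\epsilon_j^-$ and $\epsilon_j^\pm\in\{0,1\}$ indicates a plus sign at $\pm\infty$. Thus $\sum t_j=2\kappa+\sn_+-\sn_-$. We may permute the indices on the left unbounded component so that exactly $\theta$ of the $t_j$ differ in parity from $s-1$. Raise these by $1$. The resulting integers have the parity of $s-1$, and by $(O_3)$ their sum is at most $N(s-1)$. So the $d_j$ exist.

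Let $U$ and $K$ be given by the lemma, and put
$$
\mu=U^{-1}\diag(\mu_1,\ldots,\mu_N)(U^\dagger)^{-1}.
$$
Then $(S_a)$ holds a.e.\ on $\fre$, and $(S_b)$ holds by Remark 2 after Theorem~\ref{thmS}. The equations $K(E)W=0$ and $WK'(E)W=W$ hold in the diagonal case and survive the congruence, which gives $(S_c)$. After normalization, $\mu$ is the spectral measure of an operator of range at most $s$. Its data are the given ones, by \eqref{er} and the law of inertia.

\smallskip
\emph{Uniqueness.} Let $N\ge2$. Repeat the last congruence with the identity matrix altered by placing $z^k$, respectively $\zeta^k$, in position $(1,2)$. The data do not change. The $(1,2)$ entry of $K$ becomes $K_{11}z^k+K_{12}$, respectively $K_{11}\zeta^k+K_{12}$, and $K_{11}\not\equiv0$ by $(S_a)$. So the range tends to infinity with $k$.

Let $N=1$ and let $\frb=\fre$ be homogeneous. By \cite{DLLS}, a scalar function of finite index is a product $K=\varrho h$, with $h$ Herglotz and $\varrho$ rational and nonnegative on $\bbX$. The boundary argument of $h$ is that of $K$, so $\sn$ determines $h$ up to a positive factor. Then $\se+\sr$ determines the finite zeros and poles of $\varrho$ off $\fre$. The functions $|h|^{\pm1}$ and $|\varrho h|^{\pm1}$ are integrable on $\fre$. By the Cauchy--Schwarz inequality so are $\varrho^{\pm1/2}$. Real zeros and poles of $\varrho$ have even order, so by \eqref{div} there are none on $\fre$. Hence the data determine $K$ up to a positive factor. By Corollary~\ref{corH}, $K$ and $\se$ determine $\mu$, and $\mu(\bbX)=1$ fixes the factor.
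\end{proof}

\end{document}
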